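\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The exact range of invertibility of regional L\'evy operators in Bessel potential spaces, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppressing the jumps of a Markov process out of a domain $\Omega$ replaces its generator by a truncated pseudodifferential operator plus a singular potential. Hill studied the resulting operator $\cA$, for the symbol $(1+\xi^2)^\alpha$ on the half-line, and found two intervals of $s$ on which it is invertible from $H^s_p$ to $H^{s-2\alpha}_p$, with a Neumann condition in the upper one.

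We settle the invertibility problem in every dimension, on half-spaces and smooth bounded domains, for all $0<\alpha<1$, $1<p<\infty$ and $s\in\R$. The symmetric jump kernel may be anisotropic and, on bounded domains, may depend on position. On the Bessel potential scale attached to a conormal boundary condition, $\cA$ is invertible if and only if $2\alpha-1-\beta<s-1/p<\beta$. Here $\beta$ is the root of Hill's transcendental equation, and depends on $\alpha$ alone.

At $s-1/p=\beta$ the range is not closed. For $\beta<s-1/p<2$ it is closed, and the cokernel is the Besov space $B^{s-1/p-\beta}_{pp}(\partial\Omega)$. We deduce the domain of the $L_p$ generator, and H\"older regularity of solutions at the endpoint exponent $\beta$.
\end{abstract}

\section{Introduction}

\subsection{Preamble}
Throughout, $n\ge1$, $0<\alpha<1$ and $1<p<\infty$. Given $s\in\R$, we always write
\[
\tau:=s-1/p,\qquad t:=s-2\alpha .
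\]
We put $x=(x',x_n)$, $D=-i\partial$ and $\jb\xi=(1+|\xi|^2)^{1/2}$. A prime refers to the first $n-1$ variables, which are absent if $n=1$. We fix an even $\eta\in C_0^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$.

The Bessel potential space $H^s_p(\Omega)$ is defined by restriction from $\R^n$, and has norm $\|\cdot\|_{s,p}$. The $L_p$ norm is $\|\cdot\|_p$. Restriction to $\Omega$ and extension by zero are denoted by $r_\Omega,e_\Omega$, or by $r_+,e_+$ if $\Omega=\R^n_+$. The indicator of $\{x_n<0\}$ is $\chi_-$. The elements of $H^s_p(\R^n)$ supported in $\overline{\R^n_+}$ form $\widetilde H^s_p$. We abbreviate $L_p(\R^{n-1};H^s_p(\R_+))$ to $L_p(H^s_p)$. Finally, $S^m$ is the symbol class $S^m_{1,0}$, with estimates uniform in $x$, and we write $B=b(x,D)$.

We shall use the following standard facts. See \cite{St,Tr78,Tr83}.
\begin{itemize}
\item[(P1)] If $b\in S^m$, then $B:H^{\sigma+m}_p(\R^n)\to H^\sigma_p(\R^n)$ is bounded. If $m>-n$, its kernel satisfies $|\partial_x^\gamma\partial_z^\delta K(x,x+z)|\le C|z|^{-n-m-|\delta|}\jb z^{-N}$ for $z\neq0$ and all $N$.

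\item[(P2)] $e_+:H^\sigma_p(\R^n_+)\to H^\sigma_p(\R^n)$ is bounded for $-1+1/p<\sigma<1/p$. In one dimension, suppose $m>0$ and $|V^{(k)}(x)|\le C_kx^{-m-k}$ for all $k$. Then multiplication by $V$ maps $\widetilde H^\sigma_p$ to $\widetilde H^{\sigma-m}_p$ if $\sigma>\max\{0,m-1+1/p\}$. (For $V=x^{-m}$, see \cite[Chapter 3]{Hill}. The factor $x^mV$ preserves $\widetilde H^\sigma_p$, by Hardy's inequality and interpolation.)

\item[(P3)] If $u$ vanishes for $x_n>2$, $N\geq\sigma\ge0$, and $x_n^{|\gamma|-\sigma}\partial^\gamma u\in L_p(\R^n_+)$ for $|\gamma|\le N$, then $u\in\widetilde H^\sigma_p$, with the corresponding estimate. (Interpolate between $\sigma=0$ and $\sigma=N$.)

\item[(P4)] On $\R^n_+$, for $0\le\rho\le\sigma$,
\[
\|\jb{D'}^{\sigma-\rho}u\|_{L_p(H^\rho_p)}\le C\|u\|_{\sigma,p}\asymp\|u\|_{L_p(H^\sigma_p)}+\|\jb{D'}^\sigma u\|_p .
\]
If $\sigma>1/p$, then also $\|u\|_{\sigma,p}\asymp\|u\|_{L_p(H^\sigma_p)}+\|\nabla'u\|_{\sigma-1,p}$.
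\end{itemize}
The last item follows from a reflection in $x_n$ and the Marcinkiewicz theorem, by which $m$ is a Fourier $L_p$ multiplier if all $\xi^\gamma\partial^\gamma m$ are bounded.

\subsection{The problem}

\subsubsection{Background}
Given a pseudodifferential operator $A$ of order $2\alpha$ and a domain $\Omega\subset\R^n$, consider
\begin{equation}\label{defA}
\cA u:=r_\Omega Ae_\Omega u+u\,r_\Omega A\chi_{\R^n\setminus\Omega}.
\end{equation}
For $A=(-\Delta)^\alpha$ this is the regional fractional Laplacian, which is associated with the censored and reflected stable processes \cite{BBC,GM}. Both terms in \eqref{defA} have the same order at the boundary. Hence the potential cannot be treated as a perturbation within the theory of truncated operators \cite{Grubb}.

For the Neumann problem for the regional fractional Laplacian, the H\"older theory is due to Audrito, Felipe-Navarro and Ros-Oton \cite{AFR}, Fall \cite{Fall}, and Fall and Ros-Oton \cite{FR}. The last of these papers shows that solutions belong to $C^{\beta-\epsilon}(\overline\Omega)$, and in general not to $C^{\beta+\epsilon}(\overline\Omega)$, where $\beta$ is the number defined below. These works allow boundaries of limited smoothness, which we do not consider. The papers \cite{DRVW,MY} treat a different problem, with an exterior Neumann condition.

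In Bessel potential spaces, the sharpest results known to us are those of Hill \cite{Hill}, for one operator on the half-line. Hill lists higher dimensions, bounded domains and other symbols as open directions. Khomrutai, Schikorra, Seesanea and Yeepo \cite{KSSY} proved tangential Sobolev estimates for the regional fractional Laplacian on a half-space, as a means of reducing the boundary theory to one dimension. Section \ref{sec:model} follows that general strategy, though it does not use their estimates.

\subsubsection{Transcendental equation}
If $\Omega=\R^n_+$ and $A=b(x,D)$, we denote the operator \eqref{defA} by $\cR(b)$. On the half-line, for $-1<\operatorname{Re}\mu<2\alpha$,
\begin{equation}\label{Phi}
\begin{gathered}
\cR(|\xi|^{2\alpha})\,x^\mu=\Phi(\mu)\,x^{\mu-2\alpha},\\
\pi\Phi(\mu)=\Gamma(2\alpha-\mu)\Gamma(1+\mu)\sin\pi(\alpha-\mu)-\Gamma(2\alpha)\sin\pi\alpha .
\end{gathered}
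\end{equation}
The meromorphic function $\Phi$ has exactly one zero $\beta$ in $(1,2)$, and
\[
\tau_*:=\max\{1,2\alpha\}<\beta<1+\alpha .
\]
See \cite[Chapters 1 and 9]{Hill}, where $\beta$ is written $1+\alpha_c$, or \cite[Section 2]{FR}. Our starting point is the following result.

\begin{theorem}[{Hill \cite[Section 1.3]{Hill}}]\label{thm:Hill}
Let $\cA_1=\cR(\jb\xi^{2\alpha})$ on $\R_+$. Then
\[
\cA_1:\{u\in H^s_p(\R_+):u'(0)=0\}\to H^t_p(\R_+)
\]
is invertible if $1<\tau<\beta$. It is injective and Fredholm of index $-1$ if $\beta<\tau<2$.
\end{theorem}

Hill also proves invertibility on $H^s_p(\R_+)$ when $0<\tau<1$ and $\alpha<\frac12$. We shall not need this.

\subsubsection{Problem statement}
By a \emph{stable symbol} we mean a function
\[
a_0(x,\xi)=\int_{\R^n}(1-\cos z\cdot\xi)\,J_0(x,z)\,dz ,
\]
where $J_0$ is smooth and positive for $z\ne0$, and is even and homogeneous of degree $-n-2\alpha$ in $z$. We make three assumptions on $A=a(x,D)$, $a\in S^{2\alpha}$, and on $\Omega$.
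\begin{itemize}
\item[(A1)] $a=(1-\eta(|\xi|))a_0+a_1+a_2(x)$, where $a_0$ is a stable symbol, $a_1\in S^{2\alpha-1}$ and $a_2\in C_b^\infty(\R^n)$.
\item[(A2)] There are $q$ with $\inf q>0$, and $J(x,y)=J(y,x)\ge0$, such that
\[
Au(x)=q(x)u(x)+\lim_{\epsilon\searrow0}\int_{|x-y|>\epsilon}(u(x)-u(y))J(x,y)\,dy,\qquad u\in C_0^\infty(\R^n).
\]
\item[(A3)] Either $\Omega$ is bounded with $C^\infty$ boundary, or $\Omega$ is a half-space and $a$ is independent of $x$.
\end{itemize}
Hill's symbol $(1+|\xi|^2)^\alpha$ satisfies (A1) and (A2) in every dimension. On a bounded domain, the identity plus the regional fractional Laplacian is also covered: cut the kernel off smoothly at distances greater than the diameter of $\Omega$.

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Near the boundary, define the \emph{conormal field}
\[
\nu(x):=\frac{\nabla_\xi a_0(x,\nabla d)}{2\alpha\,a_0(x,\nabla d)} .
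\]
Euler's identity gives $\nu\cdot\nabla d=1$, and $\nu=\nabla d$ if $a_0$ is isotropic. We use the collar coordinates in which $x_n=d$, and $x'\in\partial\Omega$ is constant along the integral curves of $\nu$. Thus $\partial_n=\nu\cdot\nabla$. For a half-space, this is a linear change of variables.

The collar makes the double of $\Omega$ a smooth manifold. For $s>-1+1/p$, let $\HH^s_p$ consist of the elements of $H^s_p(\Omega)$ whose even extension to the double is of class $H^s_p$, with the norm of that extension. For the remaining $s$, let $\HH^s_p$ be the dual of $\HH^{-s}_{p'}$ under the $L_2(\Omega)$ pairing. Then
\[
\HH^s_p=H^s_p(\Omega)\quad(-1<\tau<1),\qquad
\HH^s_p=\{u\in H^s_p(\Omega):\nu\cdot\nabla u|_{\partial\Omega}=0\}\quad(1<\tau<3),
\]
and $(\HH^s_p)^*=\HH^{-s}_{p'}$ for all $s$. For fixed $p$, these spaces form a complex interpolation scale. This holds for $\tau>-1$ by retraction, for $\tau<0$ by duality, and then for all $s$ by Wolff's reiteration theorem \cite{Wolff}. By even extension, the displayed part of (P4) also holds with $\HH$ in place of $H$.

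Let $\cD$ be the set of functions whose even extension is smooth and compactly supported. It is dense in each $\HH^s_p$. We call $\phi\in\cD$ \emph{flat} if $\partial_n\phi=0$ near $\partial\Omega$. If $\Omega$ is bounded, every open cover of $\overline\Omega$ admits a flat partition of unity.

The problem is to find all $s$ and $p$ for which $\cA:\HH^s_p\to\HH^{s-2\alpha}_p$ is invertible.

\subsubsection{Outline}
In Section \ref{sec:bdd} we split $\cA$ into a one-dimensional operator, which carries the whole potential, and a remainder controlled by tangential derivatives. Section \ref{sec:ker} reduces invertibility to surjectivity for $\tau_*<\tau<\beta$. Surjectivity is proved for a model operator in Section \ref{sec:model}, and in general in Section \ref{sec:inv}. Section \ref{sec:high} deals with $\tau\ge\beta$.

\subsection{Key results}
We assume (A1)--(A3) throughout.

\begin{theorem}\label{thm:main}
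Let $s\in\R$ and $1<p<\infty$. Then $\cA|_{\cD}$ extends to an isomorphism $\HH^s_p\to\HH^{s-2\alpha}_p$ if and only if
\begin{equation}\label{strip}
2\alpha-1-\beta<s-\frac1p<\beta .
\end{equation}
\end{theorem}

In particular, for every $\alpha\in(0,1)$, the operator \eqref{defA} is invertible from $H^s_p(\Omega)$ to $H^{s-2\alpha}_p(\Omega)$ if $2\alpha-1<\tau<1$. The same is true for $1<\tau<\beta$ under the condition $\nu\cdot\nabla u|_{\partial\Omega}=0$. The inverses for different $s$ and $p$ are consistent, and we denote them by $\cA^{-1}$.

\begin{theorem}\label{thm:high}
If $\beta\le\tau<2$, then $\cA:\HH^s_p\to H^{s-2\alpha}_p(\Omega)$ is bounded and injective.
\begin{itemize}
\item[(a)] Suppose $\beta<\tau<2$. For $f\in H^{s-2\alpha}_p(\Omega)$ and $u=\cA^{-1}f$, the limit
\[
\Theta f:=\lim_{r\searrow0}r^{-\beta}\big(u(\cdot,r)-u(\cdot,0)\big)
\]
exists in $L_p(\partial\Omega)$, and
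\[
0\longrightarrow\HH^s_p\xrightarrow{\ \cA\ }H^{s-2\alpha}_p(\Omega)\xrightarrow{\ \Theta\ }B^{\tau-\beta}_{pp}(\partial\Omega)\longrightarrow0
\]
is an exact sequence of bounded operators.
\item[(b)] Suppose $\tau=\beta$. Then the range of $\cA$ is not closed, and there is $f\in\cD$ with $\cA^{-1}f\notin H^s_p(\Omega)$.
\end{itemize}
\end{theorem}

If $n=1$, the Besov space is the space of functions on the finite set $\partial\Omega$, so the index is $-2$ on a bounded interval. If $n\ge2$, the cokernel has infinite dimension.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] For every $1<p<\infty$, the $L_p$ generator of the semigroup associated with $\cA$ has domain $\HH^{2\alpha}_p$.
\item[(b)] If $\Omega$ is bounded and $f\in C^\theta(\overline\Omega)$ with $\theta>\beta-2\alpha$, then $\cA^{-1}f\in C^{1,\beta-1}(\overline\Omega)$. The exponent cannot be increased, even for smooth $f$.
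\end{itemize}
\end{corollary}

The semigroup in (a) is that of the form \eqref{form} below. Part (b) gives, on smooth domains, the endpoint exponent that is not covered by \cite[Theorem 1.1]{FR}.

\section{Boundedness}\label{sec:bdd}

\subsection{Main result}
\begin{theorem}\label{thm:bdd}
Suppose $\tau_*<\tau<2$. Then $\cA:\HH^s_p\to H^t_p(\Omega)$ is bounded. If $\phi$ is flat, then
\begin{equation}\label{comm}
\|[\cA,\phi]u\|_{t,p}\le C\|u\|_{s-1,p}.
\end{equation}
\end{theorem}

We call a symbol $b$ \emph{adapted} if $\nabla_{\xi'}b(x,0,\xi_n)=0$ for $\xi_n\ne0$. Given $s$ and $p$, we call an operator $K$ \emph{subordinate} if $\|Ku\|_{t,p}\le C\|u\|_{\HH^{\sigma}_p}$ for some $\sigma<s$. In that case, for every $\epsilon>0$,
\[
\|Ku\|_{t,p}\le\epsilon\|u\|_{\HH^s_p}+C_\epsilon\|u\|_p .
\]

\subsection{Proof of main result}
We first describe $\cA$ in collar coordinates. The transformed principal symbol is $a_0(x,\sum_j\xi_j\nabla x_j)$, and a linear substitution shows that it is again stable. It is also adapted, because $\nabla_\xi a_0(x,\xi_n\nabla d)$ is parallel to $\nu$, and $\nu\cdot\nabla x_j=0$ for $j<n$.

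Take a collar chart with origin at a given boundary point. Let $0\le\psi\le1$ be a cut-off supported in the chart, equal to $1$ near the closure of a smaller neighbourhood $U$ of the origin. Transfer $\psi A\psi$ to $\R^n$. To its symbol add $(1-\psi^2)$ times the principal part frozen at the origin, and also a test function that equals $A((1-\psi)\chi_{\R^n\setminus\Omega})$ near $\overline U$. The result has the form
\begin{equation}\label{local}
\tilde a=b_0+\tilde a_1+\tilde a_2(x),\qquad b_0=(1-\eta(|\xi|))\tilde a_0,\qquad\tilde a_1\in S^{2\alpha-1},
\end{equation}
where $\tilde a_0$ is an adapted stable symbol, independent of $x$ for large $x$. If $u$ is supported in $U$, then $\cA u=\cR(\tilde a)u$ near $\overline U$. Away from $\overline U$, each side is a smoothing operator applied to $u$. So the Sobolev norms of the two sides are equivalent, up to a term controlled by any Sobolev norm of $u$. For a half-space, \eqref{local} holds globally and we take $U=\R^n$.

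Boundedness now follows from Lemma \ref{lem:half} and a flat partition of unity. For the interior terms, (P1) suffices.

Next, $[\cA,\phi]=r_\Omega[A,\phi]e_\Omega$, and $[A,\phi]$ has order $2\alpha-1$. By a partition of unity, it is enough to prove \eqref{comm} in a small boundary chart on which $\partial_n\phi=0$. There, the symbol of the commutator is $-i\nabla_{\xi'}b_0\cdot\nabla'\phi$ modulo $S^{2\alpha-2}$. This vanishes for $\xi'=0$, so Lemma \ref{lem:T}(c) applies. \qed

\subsection{Supporting lemmas}
\begin{lemma}\label{lem:1d}
Suppose $n=1$, $b\in S^m$, $m>0$ and $m\le\sigma<2+1/p$. Then $\cR(b):\HH^\sigma_p\to H^{\sigma-m}_p(\R_+)$ is bounded, with norm controlled by finitely many seminorms of $b$.
\end{lemma}
\begin{proof}
By interpolation, it is enough to treat all $\sigma\notin\{1/p,1+1/p\}$ with $\max\{0,m-1+1/p\}<\sigma<2+1/p$. For these, $\HH^\sigma_p=\widetilde H^\sigma_p+\mathbb C\,r_+\eta$. By (P1), the potential $r_+B\chi_-$ satisfies the hypothesis in (P2). Hence both terms of $\cR(b)$ are bounded on $\widetilde H^\sigma_p$. If $K$ is the kernel of $B$, then
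\[
\cR(b)r_+\eta\,(x)=B\eta(x)+\int_{-\infty}^0(\eta(x)-\eta(y))K(x,y)\,dy,\qquad x>0 .
\]
The integrand vanishes for $x-y<1$, so this function lies in every $H^k_p(\R_+)$.
\end{proof}

For a symbol $b$ on $\R^n$, put $b^\natural(x,\xi_n):=b(x,0,\xi_n)$. The operator $B^\natural$ acts in $x_n$, with $x'$ as a parameter. As $\chi_-$ does not depend on $x'$, we have $B\chi_-=B^\natural\chi_-$. Therefore
\begin{equation}\label{split}
\cR(b)=\cR(b^\natural)+T(b),\qquad T(b):=r_+(B-B^\natural)e_+ .
\end{equation}
We also define
\[
N_s(u):=\|u\|_{s-1,p}+\|\nabla'u\|_{s-1,p}.
\]

\begin{lemma}\label{lem:T}
Suppose $\tau_*<\tau<2$.
\begin{itemize}
\item[(a)] If $b\in S^{2\alpha}$ is adapted, or if $b\in S^{2\alpha-1}$, then $\|T(b)u\|_{t,p}\le CN_s(u)$.
\item[(b)] If $b\in S^{2\alpha-1}$, then $\|T(b)u\|_{t,p}\le C\|u\|_{s-\alpha,p}$.
\item[(c)] If $b\in S^{2\alpha-1}$ and $b^\natural$ is a symbol of order $2\alpha-2$ in $\xi_n$, then $\|r_+Be_+u\|_{t,p}\le C\|u\|_{s-1,p}$.
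\end{itemize}
\end{lemma}
\begin{proof}
By (P2), $e_+$ is bounded on $H^{s-2}_p$, and it commutes with tangential derivatives. So $\|D'^\gamma e_+u\|_{s-2,p}$ is at most $CN_s(u)$ for $|\gamma|\le2$, and at most $C\|u\|_{s-1,p}$ for $|\gamma|\le1$.

Let $\omega(\xi)=\eta(|\xi'|/\jb{\xi_n})\in S^0$. Since $(1-\omega)|\xi'|^{-2}\in S^{-2}$, the function $v=(1-\omega(D))e_+u$ satisfies
\[
\|v\|_{s,p}\le CN_s(u),\qquad\|v\|_{s-1,p}\le C\|u\|_{s-1,p},\qquad\|v\|_{s-\alpha,p}\le C\|u\|_{s-\alpha,p}.
\]
The third bound follows from the first two by interpolation. If $b\in S^m$ and $m\geq0$, then $B^\natural:H^{t+m}_p(\R^n)\to H^t_p(\R^n)$ is bounded for all $t\ge0$. For integer $t$ this follows from (P1) in one variable and Leibniz' rule, and in general by interpolation. Taking $m=2\alpha$ in (a) and $m=\alpha$ in (b), we see that $(B-B^\natural)v$ obeys the required bounds.

On the support of $\omega$ we have $\jb{\xi_n}\asymp\jb\xi$. Hence Taylor's formula in $\xi'$ gives
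\[
(b-b^\natural)\omega=\sum_{|\gamma|=k}b_\gamma\,\xi'^\gamma,\qquad b_\gamma\in S^{2\alpha-2},
\]
with $k=2$ if $b\in S^{2\alpha}$ is adapted, and $k=1$ if $b\in S^{2\alpha-1}$. Each $B_\gamma$ maps $H^{s-2}_p(\R^n)$ to $H^t_p(\R^n)$, which proves (a) and (b). For (c), write $b=(b-b^\natural)\omega+b^\natural\omega+b(1-\omega)$, and note that $b^\natural\omega\in S^{2\alpha-2}$.
\end{proof}

\begin{lemma}\label{lem:half}
Suppose $\tau_*<\tau<2$. If $b\in S^{2\alpha}$ is adapted, then $\cR(b):\HH^s_p\to H^t_p(\R^n_+)$ is bounded. If $b\in S^{2\alpha-1}$, or if $b\in C_b^\infty$ depends only on $x$, then $\cR(b)$ is subordinate.
\end{lemma}
\begin{proof}
In the last case $\cR(b)$ is multiplication by $b$. For the other two, by \eqref{split} and Lemma \ref{lem:T}, it suffices to show that $\cR(b^\natural):\HH^{t+m}_p\to H^t_p(\R^n_+)$ is bounded when $b\in S^m$ and $m\in\{\alpha,2\alpha\}$. Lemma \ref{lem:1d}, applied for each $x'$, bounds the $L_p(H^t_p)$ norm. The same lemma with $\sigma=m$, and Leibniz' rule, give
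\[
\|\jb{D'}^\rho\cR(b^\natural)u\|_p\le C\|\jb{D'}^\rho u\|_{L_p(\HH^m_p)}
\]
for integers $\rho\ge0$. By interpolation this holds for $\rho=t$. Now apply (P4).
\end{proof}

\begin{remark}\label{rem:model}
If $a_0$ is an adapted stable symbol independent of $x$, we call $\cL=1+\cR(a_0)$ a \emph{model operator}. The kernel $\mathcal F^{-1}(\eta(|\xi|)a_0)$ is integrable together with all its derivatives, so $\cR(\eta(|\xi|)a_0)$ is bounded on $H^t_p(\R^n_+)$ for $t\ge0$. Hence $\cL:\HH^s_p\to H^t_p(\R^n_+)$ is also bounded for $\tau_*<\tau<2$.
\end{remark}

\section{Trivial kernel}\label{sec:ker}
In this section, $\cA$ may also be a model operator, in which case $q=1$ and $J(x,y)=J_0(x-y)$. By (A1) and (P1), $J(x,x+z)=J_0(x,z)+O(|z|^{-n-\alpha})$ as $z\to0$. Therefore
\begin{equation}\label{form}
\cE(u,v):=\int_\Omega qu\overline v\,dx+\frac12\int_\Omega\int_\Omega(u(x)-u(y))\overline{(v(x)-v(y))}\,J(x,y)\,dy\,dx
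\end{equation}
is a symmetric Dirichlet form with domain $H^\alpha_2(\Omega)$. Its resolvents $G_\lambda$, $\lambda\ge0$, act consistently and injectively on the spaces $L_p(\Omega)$, with norm at most $(\lambda+\inf q)^{-1}$.

\subsection{Main result}
Call $\cA$ \emph{regular} if, for all $\lambda\ge0$ and all $s,p$ satisfying \eqref{strip}, the operator $\cA+\lambda$ extends to an isomorphism $\HH^s_p\to\HH^t_p$ whose inverse is consistent with $G_\lambda$. Call $(s,p)$ an \emph{upper pair} if $\tau_*<\tau<\beta$. Since $\beta<1+\alpha$, an upper pair has $\HH^t_p=H^t_p(\Omega)$.

\begin{theorem}\label{thm:reg}
\begin{itemize}
\item[(a)] If $\tau_*<\tau<2$, then $G_\lambda(\cA+\lambda)u=u$ for $u\in\HH^s_p$. In particular, $\cA+\lambda$ has a trivial kernel.
\item[(b)] Suppose $\cA+\lambda:\HH^s_p\to H^t_p(\Omega)$ is onto for every upper pair, either for $\lambda=0$ throughout, or for all $\lambda\ge\lambda(s,p)$. Then $\cA$ is regular.
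\item[(c)] If $\cA$ is regular and $(s,p)$ is an upper pair, then
\begin{equation}\label{res}
\|u\|_{s,p}+\lambda\|u\|_{t,p}\le C\|(\cA+\lambda)u\|_{t,p},\qquad u\in\HH^s_p,\ \lambda\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Proof of main result}
(a) The formula in (A2) remains valid for bounded functions that are smooth near $x$. So, for $u\in\cD$ and $x\in\Omega$,
\[
\cA u(x)=q(x)u(x)+\lim_{\epsilon\searrow0}\int_{y\in\Omega,\ |x-y|>\epsilon}(u(x)-u(y))J(x,y)\,dy .
\]
Symmetry of $J$ and (P1) give $|J(x,x+z)-J(x,x-z)|\le C|z|^{1-n-2\alpha}$. On pairing $z$ with $-z$, we see that the part of the integral with $|x-y|<\min\{d(x),1\}$ is bounded uniformly in $\epsilon$. The rest is at most $C(1+d(x)^{-\alpha})$, because $|u(x)-u(y)|\le C|x-y|^\alpha$. Dominated convergence now gives
\begin{equation}\label{green}
(\cA u,v)=\cE(u,v),\qquad u,v\in\cD .
\end{equation}
As $\cD$ is dense in $H^\alpha_2(\Omega)$, this proves (a) for $u\in\cD$. The general case follows from Theorem \ref{thm:bdd} and density.

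(b) Take upper pairs $(s_1,p)$ and $(s_2,p')$, and a value $\lambda_0$ for which surjectivity holds at both. By (a), $G_{\lambda_0}$ is the bounded inverse of $\cA+\lambda_0$ at both pairs. Both operators are symmetric. By duality and interpolation, they extend to bounded operators between $\HH^s_p$ and $\HH^{s-2\alpha}_p$ for
\[
2\alpha-s_2\le s\le s_1 ,
\]
and by density they remain inverse to one another.

Now let $\lambda\ge0$, $f\in H^{s_1-2\alpha}_p(\Omega)$ and $u=G_\lambda f\in L_p$. Then $u=G_{\lambda_0}(f+(\lambda_0-\lambda)u)$. Finitely many applications of this identity give $u\in\HH^{s_1}_p$ and $(\cA+\lambda)u=f$. So surjectivity holds for all $\lambda\geq0$ and all upper pairs, and the previous paragraph applies with any $\lambda$ in place of $\lambda_0$. Finally, the intervals $[2\alpha-s_2,s_1]$ exhaust \eqref{strip}.

(c) Choose an integer $k$ with $t\le2\alpha k\le s$. Then $G_0^k:L_p\to\HH^{2\alpha k}_p$ is an isomorphism, and it commutes with the $L_p$ contractions $\lambda G_\lambda$. Hence these are uniformly bounded on $\HH^{2\alpha k}_p$ and, by interpolation, on $\HH^t_p$. Since $G_\lambda f=G_0(f-\lambda G_\lambda f)$, we obtain \eqref{res}. \qed

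\begin{remark}\label{rem:pert}
Let $\cA$ be regular and let $(s,p)$ be an upper pair. By \eqref{res} and a Neumann series, there is $\epsilon_0>0$ with the following property. If $\|Ku\|_{t,p}\le\epsilon_0\|u\|_{s,p}+C_K\|u\|_{t,p}$ on $\HH^s_p$, then $\cA+K+\lambda:\HH^s_p\to H^t_p(\Omega)$ is invertible, and satisfies \eqref{res}, for all large $\lambda$. This applies to every subordinate $K$.
\end{remark}

\section{The model operator}\label{sec:model}

\subsection{Main result}
\begin{theorem}\label{thm:model}
Every model operator $\cL=1+\cR(a_0)$ is regular.
\end{theorem}

\subsection{Proof of main result}
Let $c=a_0(0,1)$, and let $\cL_1=1+c\,\cR(|\xi_n|^{2\alpha})$ on $\R_+$. By Theorems \ref{thm:Hill} and \ref{thm:reg}(b), $c\cA_1$ is regular. By Lemma \ref{lem:half} and Remark \ref{rem:model}, $\cL_1-c\cA_1$ is subordinate. So $\cL_1$ is regular, by Remark \ref{rem:pert} and Theorem \ref{thm:reg}(b). This settles $n=1$.

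Suppose $n\ge2$, and put $\ell(\xi)=a_0(\xi)-a_0(0,\xi_n)$. On the unit sphere, $\ell$ is smooth near $\xi'=0$ and vanishes there to second order. Elsewhere its only singularity is the term $c|\xi_n|^{2\alpha}$. By homogeneity,
\begin{equation}\label{ell}
|\xi^\gamma\partial^\gamma\ell(\xi)|\le C_\gamma|\xi'|^2|\xi|^{2\alpha-2}\le C_\gamma|\xi'|^{2\alpha}.
\end{equation}
As in \eqref{split}, $\cL=\cL_1+T$ on $\cD$, where $T=r_+\ell(D)e_+$. Let $\cE_1$ be the form of $\cL_1$. By \eqref{green} and density,
\[
\cE(u,v)=\int_{\R^{n-1}}\cE_1\big(u(x',\cdot),v(x',\cdot)\big)\,dx'+(\ell(D)e_+u,e_+v),\qquad u,v\in H^\alpha_2(\R^n_+).
\]

Let $f$ be the restriction of a Schwartz function, and let $u=G_0f$. Since $G_0$ commutes with tangential translations, Lemma \ref{lem:tan} gives
\begin{equation}\label{tan}
\|\jb{D'}^su\|_p\le C\|\jb{D'}^tf\|_p\le C\|f\|_{t,p},\qquad t\ge0,\ 1<p<\infty .
\end{equation}
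In particular $Tu\in L_2\cap L_p$. By the identity for the forms, $u(x',\cdot)=\cL_1^{-1}(f-Tu)(x',\cdot)$ for almost every $x'$.

Now suppose $2\alpha\le s<\beta+1/p$. By \eqref{ell}, $\jb{\xi_n}^t\ell(\xi)\jb{\xi'}^{-2}\jb\xi^{2-s}$ is a Marcinkiewicz multiplier. As $\cL_1$ is regular, it follows that
\begin{equation}\label{normal}
\|u\|_{L_p(\HH^s_p)}\le C\|f\|_{t,p}+C\|\jb{D'}^2\jb D^{s-2}e_+u\|_p .
\end{equation}
If $s\le2$, the last term is at most $C\|\jb{D'}^su\|_p$. Then \eqref{tan} and (P4) give
\begin{equation}\label{full}
\|u\|_{\HH^s_p}\le C\|f\|_{t,p}.
\end{equation}
If $s>2$, then $0<s-2<1/p$. We use (P2), and then the case $s=2$ of \eqref{full} with data $\jb{D'}^{s-2}f$. This bounds the last term of \eqref{normal} by
\[
C\|\jb{D'}^2u\|_{s-2,p}\le C\|\jb{D'}^{s-2}u\|_{2,p}\le C\|\jb{D'}^{s-2}f\|_{2-2\alpha,p}\le C\|f\|_{t,p}.
\]
So \eqref{full} holds in this case too.

By density, $G_0$ maps $H^t_p(\R^n_+)$ into $\HH^s_p$ for every upper pair. Theorem \ref{thm:reg}(a) and the injectivity of $G_0$ give $\cL G_0f=f$. Theorem \ref{thm:reg}(b) completes the proof. \qed

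\subsection{Supporting lemma}
\begin{lemma}\label{lem:tan}
For a model operator with $n\ge2$, the operator $\jb{D'}^{2\alpha}G_0$ is bounded on $L_p(\R^n_+)$.
\end{lemma}
\begin{proof}
Let $P_r$, $r>0$, be the semigroup of the form \eqref{form} with $q=0$. Its jump kernel is comparable with $|x-y|^{-n-2\alpha}$. For such forms on a closed half-space, Chen and Kumagai \cite[Theorems 1.1 and 4.14]{CK} show that $P_r$ has a symmetric kernel $h_r$, that $h_1$ is uniformly H\"older continuous, and that
\begin{equation}\label{heat}
0\le h_1(x,y)\le C\jb{x-y}^{-n-2\alpha}.
\end{equation}
Put $\rho=r^{1/(2\alpha)}$. By scaling, $h_r(x,y)=\rho^{-n}h_1(x/\rho,y/\rho)$.

By even extension, the form dominates $c_0\||D'|^\alpha u\|_2^2$ for some $c_0>0$. Its operator commutes with $D'$, so their joint spectrum lies in $\{(\lambda,\xi'):\lambda\ge c_0|\xi'|^{2\alpha}\}$. It follows that each $D'^\gamma P_1$ is bounded on $L_2$. It also follows, writing $K_r=|D'|^{2\alpha}P_r$, that the self-adjoint operators
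\[
Q_N=\int_{1/N}^Ne^{-r}K_r\,dr
\]
are uniformly bounded on $L_2$, and converge strongly to $|D'|^{2\alpha}G_0$.

The function $D'^\gamma_xh_3(x,y)=(D'^\gamma P_1h_1(\cdot,y),h_1(\cdot,x))$ is bounded, by \eqref{heat}. By scaling, all tangential derivatives of $h_1$ are bounded. Interpolating on unit balls between \eqref{heat} and a derivative of high order, we get
\[
|D'^\gamma_xh_1(x,y)|\le C\jb{x-y}^{-n-\alpha},\qquad|\gamma|\le2 .
\]
Let $k_r$ be the kernel of $K_r$. Expressing $|D'|^{2\alpha}$ as an integral of second differences, we deduce that
\begin{equation}\label{k1}
\sup_y\int|k_1(x,y)|\jb{x-y}^\epsilon\,dx<\infty,\qquad0<\epsilon<\alpha .
\end{equation}
In particular, $K_1$ is bounded on $L_1$. Since $k_2(\cdot,y)=K_1h_1(\cdot,y)$, H\"older continuity and \eqref{heat} give, for a small $\epsilon>0$,
\begin{equation}\label{k2}
\|k_2(\cdot,y)-k_2(\cdot,\bar y)\|_1\le C\|h_1(\cdot,y)-h_1(\cdot,\bar y)\|_1\le C|y-\bar y|^\epsilon .
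\end{equation}
Write $\delta=|y-\bar y|$. Rescaling \eqref{k1} and \eqref{k2}, we find
\[
\int_{|x-y|>2\delta}|k_r(x,y)-k_r(x,\bar y)|\,dx\le\frac Cr\min\{(\delta/\rho)^\epsilon,(\rho/\delta)^\epsilon\}.
\]
The integral of the right-hand side over $r>0$ is finite and independent of $\delta$. So the kernels of $Q_N$ satisfy H\"ormander's condition uniformly in $N$. By the Calder\'on--Zygmund theorem \cite[Chapter I]{St} and duality, $Q_N$ is uniformly bounded on $L_p$. Hence $|D'|^{2\alpha}G_0$ is bounded on $L_p$. Finally, $\jb{\xi'}^{2\alpha}/(1+|\xi'|^{2\alpha})$ is an $L_p$ multiplier.
\end{proof}

\section{Invertibility}\label{sec:inv}

\subsection{Main result}
\begin{theorem}\label{thm:suff}
Under (A1)--(A3), $\cA$ is regular. In particular, condition \eqref{strip} is sufficient in Theorem \ref{thm:main}.
\end{theorem}

\subsection{Proof of main result}
Fix an upper pair. By Theorem \ref{thm:reg}(b), we must show that $\cA+\lambda$ is onto for large $\lambda$. For a half-space, $\cA$ differs from a model operator by a subordinate one, so Theorem \ref{thm:model} and Remark \ref{rem:pert} apply.

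For bounded $\Omega$, we freeze coefficients, as in the method of Agranovich and Vishik \cite{AV}. At a boundary point use \eqref{local}, and let $\cL=1+\cR(\tilde a_0(0,\cdot))$. We can write
\[
b_0(x,\xi)-b_0(0,\xi)=\sum_{k=1}^nx_kb_k(x,\xi),\qquad b_k(x,\xi)=\int_0^1(\partial_{x_k}b_0)(rx,\xi)\,dr ,
\]
and each $b_k\in S^{2\alpha}$ is adapted. Define
\[
M=\cR(b_0(0,\cdot))+\sum_{k=1}^n\eta(|x|/\delta)\,x_k\,\cR(b_k).
\]
For $g\in C_0^\infty(\R^n)$, the commutator $[\jb D^t,g]$ has order $t-1$. Using an extension operator, we therefore have
\[
\|gv\|_{t,p}\le C\|g\|_\infty\|v\|_{t,p}+C_g\|v\|_{t-\epsilon,p}\quad\text{on }\R^n_+ .
\]
Here we choose $\epsilon\in(0,1)$ so that $(s-\epsilon,p)$ is an upper pair. Lemma \ref{lem:half}, at $s$ and at $s-\epsilon$, gives
\[
\|(M-\cL)u\|_{t,p}\le C\delta\|u\|_{s,p}+C_\delta\|u\|_{s-\epsilon,p},
\]
with $C$ independent of $\delta$. Fix $\delta$ small. By Theorem \ref{thm:model} and Remark \ref{rem:pert}, $M+\lambda$ is invertible and satisfies \eqref{res} for large $\lambda$.

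Let $\psi$ be flat and supported in $U\cap\{|x|<\delta\}$. Then $\psi M=\psi\cR(b_0)$, and so, modulo a smoothing operator,
\[
\cA\psi-\psi M=[\cR(\tilde a),\psi]+\psi\cR(\tilde a_1+\tilde a_2).
\]
This is subordinate, by the proof of \eqref{comm} and Lemma \ref{lem:half}.

At an interior point, the same construction works with $\R^n$ in place of $\R^n_+$, and $b(x,D)$ in place of $\cR(b)$. There, invertibility of the frozen operator and \eqref{res} follow from Mikhlin's theorem.

Cover $\overline\Omega$ by finitely many of these neighbourhoods, with operators $M_j$. Take a flat partition of unity $\phi_j$, and flat cut-offs $\psi_j$ supported in these neighbourhoods with $\psi_j\phi_j=\phi_j$. Then
\[
(\cA+\lambda)\sum_j\psi_j(M_j+\lambda)^{-1}\phi_jf=f+\sum_j(\cA\psi_j-\psi_jM_j)(M_j+\lambda)^{-1}\phi_jf .
\]
By subordination and \eqref{res}, the last sum defines an operator on $H^t_p(\Omega)$ whose norm tends to $0$ as $\lambda\to\infty$. Hence $\cA+\lambda$ is onto for large $\lambda$. \qed

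\section{Higher regularity}\label{sec:high}
In this section $\beta\le\tau<2$, unless stated otherwise. Boundedness and injectivity in Theorem \ref{thm:high} are contained in Theorems \ref{thm:bdd} and \ref{thm:reg}(a). We fix $s_0$ with
\[
\max\{\tau_*,\beta-\alpha\}<s_0-1/p<\beta .
\]
Then $s-1<s_0$, and $\cA^{-1}:H^t_p(\Omega)\to\HH^{s_0}_p$ is bounded by Theorem \ref{thm:suff}.

We shall need the following case of (P2). If $v\in\HH^\sigma_p(\R_+)$ and $\sigma-1/p\in(0,1)\cup(1,2)$, then
\begin{equation}\label{hardy}
\int_0^1r^{-\sigma p}|v(r)-v(0)|^p\,dr\le C\|v\|^p_{\sigma,p}.
\end{equation}
Also, by Sobolev's embedding, if $v\in\HH^\sigma_p(\R_+)$ and $1<\sigma-1/p<2$, then
\begin{equation}\label{sob}
|v(r)-v(0)|\le Cr^{\sigma-1/p}\|v\|_{\sigma,p}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:high}(a)}
Put $\vartheta=\tau-\beta\in(0,1)$. Let $f\in H^t_p(\Omega)$, $u=\cA^{-1}f$ and $w=\phi u$, where $\phi$ belongs to a flat partition of unity. (For a half-space, take $\phi=1$.) By \eqref{comm}, $\|\cA w\|_{t,p}\le C\|f\|_{t,p}$. If $\phi$ is supported in $\Omega$, then $w\in H^s_p$ by interior elliptic regularity. So suppose $\phi$ is supported in a boundary chart $U$.

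\medskip\noindent\textbf{The limit and its kernel.}
Apply Lemma \ref{lem:crit}, and then Lemma \ref{lem:sing} for each $x'$. We obtain $w=v+g(x')\zeta(x)$, with
\begin{equation}\label{dec}
N_s(w)+\|v\|_{L_p(\HH^s_p)}+\|g\|_p\le C\|f\|_{t,p}.
\end{equation}
Here
\[
\zeta(x)=\eta(x_n)\sum_ke_k(x')\,x_n^{\beta+2\alpha k},\qquad e_0=1,\quad e_k\in C_b^\infty(\R^{n-1}).
\]
By \eqref{sob}, $r^{-\beta}(w(\cdot,r)-w(\cdot,0))\to g$ in $L_p$. So $\Theta f$ exists, and $g=\phi|_{\partial\Omega}\,\Theta f$.

If $\Theta f=0$, then $w\in\HH^s_p$ by \eqref{dec} and (P4), and hence $u\in\HH^s_p$. Conversely, if $u\in\HH^s_p$, then $\Theta f=0$ by \eqref{sob}. Thus $\operatorname{Ker}\Theta=\cA\HH^s_p$.

\medskip\noindent\textbf{Boundedness of $\Theta$.}
There is $r_0\in(0,1)$ such that $|\zeta(x',r)|\ge r^\beta/2$ and $|\nabla'\zeta(x',r)|\le Cr^\beta$ for $r<r_0$. Put
\[
g_r=\frac{w(\cdot,r)-w(\cdot,0)}{\zeta(\cdot,r)},\qquad\text{so that}\qquad g_r-g=\frac{v(\cdot,r)-v(\cdot,0)}{\zeta(\cdot,r)} .
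\]
Apply \eqref{hardy} to $v$ with $\sigma=s$, and to $w$ and $\nabla'w$ with $\sigma=s-1$. By \eqref{dec},
\[
\int_0^{r_0}r^{-\vartheta p}\big(\|g-g_r\|_p+r\|g_r\|_{1,p}\big)^p\,\frac{dr}r\le C\|f\|^p_{t,p}.
\]
This bounds the norm of $g$ in $(L_p,H^1_p)_{\vartheta,p}=B^\vartheta_{pp}(\R^{n-1})$.

\medskip\noindent\textbf{Surjectivity of $\Theta$.}
By a partition of unity, it is enough to consider $g\in B^\vartheta_{pp}$ supported in a chart $U$. Let $W(\cdot,r)$ be the convolution of $g$ with a standard mollifier of radius $r$. For $|\gamma|\ge1$, the kernel that gives $\partial^\gamma W$ has mean zero. Hence
\[
\|W(\cdot,r)-g\|_p+r^{|\gamma|}\|\partial^\gamma W(\cdot,r)\|_p\le C\sup_{|z'|\le r}\|g(\cdot+z')-g\|_p .
\]
Since $\beta-s=-\vartheta-1/p$, it follows that
\begin{equation}\label{W}
x_n^{\beta-s}(W-g),\quad x_n^{\beta-s+|\gamma|}\partial^\gamma W\ \in L_p(\R^n_+),\qquad|\gamma|\ge1 .
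\end{equation}
Put
\begin{equation}\label{lift}
w=\eta(x_n/\delta)\,\zeta W,
\end{equation}
with $\delta$ so small that $w$ is supported in $U$. By (P3), $w\in\widetilde H^{s_0}_p$. By (P3) and \eqref{W}, we also have $\nabla'w\in\widetilde H^{s-1}_p$ and $w-g\zeta\in L_p(\HH^s_p)$. So $N_s(w)<\infty$ and, by Lemmas \ref{lem:1d} and \ref{lem:sing}, $\cR(\tilde a^\natural)w\in L_p(H^t_p)$. Lemma \ref{lem:crit} now gives $\cA w\in H^t_p(\Omega)$, and $\Theta\cA w=g$ by \eqref{sob}. \qed

\subsection{Proof of Theorem \ref{thm:high}(b)}
Let $\tau=\beta$. Take $w_\epsilon=g(x')\eta(x_n/\delta)x_n^{\beta+\epsilon}\in\HH^s_p$, supported in a chart, where $g\ne0$ is a test function. By \eqref{hardy}, $\|w_\epsilon\|_{s,p}\to\infty$ as $\epsilon\searrow0$. On the other hand, $N_s(w_\epsilon)$ and $\|w_\epsilon\|_{s_0,p}$ stay bounded. We have $\Phi(\beta+\epsilon)=O(\epsilon)$ and, by (P3), $\|x^{\beta+\epsilon-2\alpha}\eta\|_{t,p}=O(\epsilon^{-1/p})$. So Lemma \ref{lem:power} shows that $\cR(\tilde a^\natural)w_\epsilon$ is bounded in $L_p(H^t_p)$. By Lemma \ref{lem:crit}, $\|\cA w_\epsilon\|_{t,p}$ is bounded. Since $\cA$ is injective, its range is not closed.

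Next, choose $s_1$ with $\beta<s_1-1/p<\min\{2,1+2\alpha\}$. Then $\cD$ is dense in $H^{s_1-2\alpha}_p(\Omega)$. By part (a), there is $f\in\cD$ with $\Theta f\ne0$. If $u=\cA^{-1}f$ belonged to $H^s_p(\Omega)$, it would belong to $\HH^s_p$, and \eqref{hardy} would give
\[
\int_0^{r_0}\big\|r^{-\beta}(u(\cdot,r)-u(\cdot,0))\big\|_p^p\,\frac{dr}r<\infty .
\]
This contradicts $\Theta f\neq0$. \qed

\subsection{Proof of the remaining key results}
\begin{proof}[Necessity in Theorem \ref{thm:main}]
Suppose $\cA|_\cD$ extends to an isomorphism for some $\tau\in[\beta,\infty)$. Then every $f\in\cD$ is the image of some $u\in\HH^s_p\subset\HH^{s_0}_p$. By density of $\cD$, we have $u=\cA^{-1}f$. This contradicts Theorem \ref{thm:high}(b).

Suppose instead that it extends to an isomorphism for some $\tau\le2\alpha-1-\beta$. By \eqref{green}, the adjoint is an isomorphism $\HH^{2\alpha-s}_{p'}\to\HH^{-s}_{p'}$ that extends $\cA|_\cD$. But $2\alpha-s-1/p'=2\alpha-1-\tau\ge\beta$, which we have just excluded.
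\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The value $s=2\alpha$ satisfies \eqref{strip} for every $p$. So $G_0L_p=\HH^{2\alpha}_p$, which is (a).

For (b), choose $\tau\in(\beta,2)$ with $\tau-2\alpha<\theta$. Then take $p$ so large that $t<\theta$ and $s-n/p>\beta$. We have $f\in H^t_p(\Omega)$, and $\Theta f\in B^{\tau-\beta}_{pp}(\partial\Omega)\subset L_\infty$. Let $w$ be a finite sum of functions \eqref{lift} with $\Theta\cA w=\Theta f$. By Theorem \ref{thm:high}(a), $\cA^{-1}f-w\in\HH^s_p\subset C^{1,\beta-1}(\overline\Omega)$. Moreover $|\partial^\gamma w|\le Cd^{\beta-|\gamma|}$ for $|\gamma|\le2$, so $w\in C^{1,\beta-1}(\overline\Omega)$. Finally, as $\partial_n\cA^{-1}f=0$ on $\partial\Omega$, a larger H\"older exponent would force $\Theta f=0$. This fails for some $f\in\cD$.
\end{proof}

\subsection{Supporting lemmas}
\begin{lemma}\label{lem:crit}
Let $w\in\HH^{s_0}_p$ be supported in a chart $U$, with local symbol \eqref{local}. Then
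\[
\|\cA w\|_{t,p}\asymp\|w\|_{s_0,p}+N_s(w)+\|\cR(\tilde a^\natural)w\|_{L_p(H^t_p)} ,
\]
and each side is finite if the other is.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:suff}, $\|w\|_{s_0,p}\le C\|\cA w\|_{t,p}$. We may therefore ignore terms bounded by $\|w\|_{s_0,p}$, and pass freely between $\cA$ and $\cR(\tilde a)$. Put $F=\cR(\tilde a)w$. For $j<n$, we have
\[
\cR(\tilde a)\partial_jw=\partial_jF-\cR(\partial_{x_j}\tilde a)w ,
\]
first for $w\in\cD$, and then by density. By Lemma \ref{lem:half}, the last term is bounded in $H^{s_0-2\alpha}_p\subset H^{t-1}_p$ by $C\|w\|_{s_0,p}$.

Both $s_0-1$ and $s-1$ lie in $(2\alpha-1+1/p,1+1/p)$. For $\sigma$ in this interval, $\cA:H^\sigma_p(\Omega)\to H^{\sigma-2\alpha}_p(\Omega)$ is an isomorphism, by Theorem \ref{thm:suff}. Since $\partial_jw\in H^{s_0-1}_p$, we conclude that
\[
N_s(w)+\|w\|_{s_0,p}\asymp\|\nabla'F\|_{t-1,p}+\|w\|_{s_0,p}.
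\]
By \eqref{split} and Lemma \ref{lem:T}(a), $\|F-\cR(\tilde a^\natural)w\|_{t,p}\le CN_s(w)$. As $t>1/p$, the last part of (P4), applied to $F$, gives the result.
\end{proof}

In the next two lemmas, $n=1$ and
\[
b=c(x)(1-\eta(\xi))|\xi|^{2\alpha}+b_1+b_2(x),\qquad c,b_2\in C_b^\infty,\quad\inf c>0,\quad b_1\in S^{2\alpha-1}.
\]
The symbols $\tilde a^\natural(x',\cdot,\cdot)$ have this form, uniformly in $x'$, and so does $\jb\xi^{2\alpha}$. All constants depend on $b$ only through $\inf c$ and finitely many seminorms of $c$, $b_1$ and $b_2$.

\begin{lemma}\label{lem:power}
There is a number $\kappa$, depending linearly and continuously on $(c,b_1,b_2)$, such that
\[
\cR(b)(x^\mu\eta)-c(0)\Phi(\mu)x^{\mu-2\alpha}\eta-\kappa x^\mu\eta\in H^t_p(\R_+),
\]
locally uniformly in $\mu\in(1,2)\setminus\{2\alpha,1+2\alpha\}$.
\end{lemma}
\begin{proof}
Let $v=x^\mu\eta$, and let $B'$ have symbol $b_1-c(x)\eta(\xi)|\xi|^{2\alpha}$. Then
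\[
\cR(b)v=c\,\cR(|\xi|^{2\alpha})v+r_+B'e_+v+Vv,\qquad V=b_2+r_+B'\chi_- .
\]
As $e_+v\in H^{s-1}_p(\R)$, the middle term lies in $H^t_p$.

By (P1), $|V^{(k)}(x)|\le C_kx^{1-2\alpha-k}$ for $k\ge1$ and $0<x<2$. Put $\kappa=V(0+)$ if $\alpha<\frac12$, and $\kappa=0$ otherwise. Then $|V-\kappa|\le Cx^{1-2\alpha}(1+|\log x|)$. Since
\begin{equation}\label{room}
\mu+1-2\alpha>2-2\alpha>t-1/p ,
\end{equation}
it follows from (P3) that $(V-\kappa)v\in H^t_p$.

For $0<x<\frac12$ and $-1<\operatorname{Re}\mu<2\alpha$, formula \eqref{Phi} gives
\[
\cR(|\xi|^{2\alpha})v(x)=\Phi(\mu)x^{\mu-2\alpha}+C_\alpha\int_1^\infty y^\mu(1-\eta(y))(y-x)^{-1-2\alpha}\,dy .
\]
Expand the last factor in powers of $x/y$. This continues the integral meromorphically in $\mu$, with poles only at $2\alpha,2\alpha+1,\dots$, as a function analytic in $|x|<1$. The left-hand side is analytic for $\operatorname{Re}\mu>-1$, so the identity persists for our values of $\mu$. For $x>\frac14$, the left-hand side is smooth and all its derivatives are $O(x^{-1-2\alpha})$. Finally, $(c(x)-c(0))x^{\mu-2\alpha}\eta\in H^t_p$, by \eqref{room} and (P3).
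\end{proof}

\begin{lemma}\label{lem:sing}
Suppose $\beta<\tau<2$. Define
\[
\zeta=\eta(x)\sum_{k\geq0,\ \beta+2\alpha k<2}e_kx^{\beta+2\alpha k},\qquad e_0=1,\quad e_k=-\frac{\kappa\,e_{k-1}}{c(0)\Phi(\beta+2\alpha k)} .
\]
Then $\|\cR(b)\zeta\|_{t,p}\le C$. If $w\in\HH^{s_0}_p$ and $\cR(b)w\in H^t_p(\R_+)$, then there is $g\in\mathbb C$ such that
\[
|g|+\|w-g\zeta\|_{\HH^s_p}\le C\big(\|w\|_{s_0,p}+\|\cR(b)w\|_{t,p}\big).
\]
\end{lemma}
\begin{proof}
The exponents in $\zeta$ avoid $2\alpha$ and $1+2\alpha$. The denominators do not vanish, since $\beta$ is the only zero of $\Phi$ in $(1,2)$. Apply Lemma \ref{lem:power} to each term. Because $\Phi(\beta)=0$, the singular terms cancel, except for $\kappa e_kx^{\beta+2\alpha k}\eta$ with the largest $k$. Its exponent is at least $2-2\alpha$, so it lies in $H^t_p$. This proves the first claim.

Write $\Lambda w=\lim_{x\searrow0}x^{-\beta}(w(x)-w(0))$ whenever the limit exists, and let $\zeta_1$ be the function $\zeta$ for the symbol $\jb\xi^{2\alpha}$. Suppose $\beta+1/p<\sigma\le s$. By \eqref{sob}, $\Lambda=0$ on $\HH^\sigma_p$, whereas $\Lambda\zeta_1=1$. By Theorem \ref{thm:Hill},
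\begin{equation}\label{iso}
\cA_1:\HH^\sigma_p\oplus\mathbb C\zeta_1\to H^{\sigma-2\alpha}_p(\R_+)
\end{equation}
has index $0$. Its domain lies in $\HH^{s_0}_p$, on which $\cA_1$ is injective. So \eqref{iso} is an isomorphism, and every $w\in\HH^{s_0}_p$ with $\cA_1w\in H^{\sigma-2\alpha}_p$ belongs to its domain.

Now $c\cA_1=\cR(b)+\cR(b')$, with $b'\in S^\alpha$. Suppose $w\in\HH^\rho_p$, where $s_0\le\rho\le s$, and $\cR(b)w\in H^t_p$. Then Lemma \ref{lem:1d} gives $\cA_1w\in H^{\sigma-2\alpha}_p$, with $\sigma=\min\{s,\rho+\alpha\}>\beta+1/p$. Hence $\Lambda w$ exists, and
\[
w-(\Lambda w)\zeta_1\in\HH^\sigma_p ,
\]
with the corresponding estimate.

Taking $\rho=s_0$, we define $g=\Lambda w$. The function $w-g\zeta$ satisfies the same hypotheses, and $\Lambda(w-g\zeta)=0$. Each application of the previous paragraph therefore raises its regularity from $\rho$ to $\min\{s,\rho+\alpha\}$. After finitely many steps we reach $\HH^s_p$.
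\end{proof}

\section{Future research}
Theorem \ref{thm:main} decides invertibility for all $s$, but Theorem \ref{thm:high} describes the cokernel only for $\tau<2$. For larger $\tau$, we expect each further zero of $\Phi$ to contribute a Besov space on the boundary. We have not proved this. It would also be of interest to find the least smoothness of $\partial\Omega$ and of $J$ under which the range \eqref{strip} persists, and to treat non-symmetric kernels, for which the duality argument of Section \ref{sec:ker} is not available.

\end{document}
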